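\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ppp}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sol}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\begin{document}

\title[Time dependent factors observed from a distance]
{Optimal stability for time dependent factors in fractional diffusion equations observed from a distant point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a time dependent factor in the source or in the zeroth order coefficient of a fractional diffusion equation of order $0<\alpha<2$. The solution is observed during a finite time at one point, near which the source may vanish. For every stationary source profile for which uniqueness holds, we prove logarithmic stability up to the final time, with no restriction on sign changes. For time dependent profiles and for the nonlinear coefficient problem, we prove uniqueness and better rates under a finite order condition at the nearest points of the support. All the logarithmic rates are optimal. Counterexamples show that nonnegativity of a time dependent profile does not imply uniqueness.
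\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^d$, $d\le3$, is a bounded connected open set of class $C^2$, and $T>0$, $Q=\Omega\times(0,T)$, $\Sigma=\ppp\Omega\times(0,T)$. For $0<\alpha<2$ we study the initial-boundary value problems
\begin{equation}\label{eq1}
\begin{cases}
\ppp_t^\alpha u+\A u=f(t)R(x,t)&\text{in }Q,\\
\B u=0\ \text{on }\Sigma,\qquad u(\cdot,0)=0
\end{cases}
\end{equation}
and
\begin{equation}\label{eq2}
\begin{cases}
\ppp_t^\alpha v+\A v+f(t)q(x,t)v=0&\text{in }Q,\\
\B v=0\ \text{on }\Sigma,\qquad v(\cdot,0)=v_0.
\end{cases}
\end{equation}
Here $\ppp_t^\alpha$ is the Caputo derivative, and the initial velocity is zero if $\alpha>1$. The operator $\A=-\sum\ppp_i(a_{ij}\ppp_j)$ is uniformly elliptic with real coefficients $a_{ij}=a_{ji}\in C^1(\overline\Omega)$. The boundary operator is either $\B u=u$ or $\B u=\sum a_{ij}\nu_j\ppp_iu+bu$, where $\nu$ is the outer normal and $0\le b\in C^1(\ppp\Omega)$. The data and the unknowns are real valued.

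The inverse problem is to find $f$ from the values of the solution on $\{x_0\}\times(0,T)$, where $x_0\in\Omega$. Fujishiro and Kian \cite{FK} proved Lipschitz stability for $0<\alpha<1$ under the respective conditions
\begin{equation}\label{old}
|R(x_0,t)|\ge\delta,\qquad |q(x_0,t)v(x_0,t)|\ge\delta,
\end{equation}
and noted that no result was available without them. Our purpose is to determine what happens when \eqref{old} fails.

The equations above model anomalous transport, for instance of a pollutant in soil (see \cite{MK,P}). In this interpretation $f$ is an emission rate or a reaction rate, and \eqref{old} requires the sensor to lie inside the emitting or reacting region. We allow it to lie outside.

Section 2 contains the statements and a comparison with earlier work. Section 3 deals with the forward problem. The stability theorems are proved in Sections 4 and 5, their optimality in Section 6, and the counterexamples in Section 7.

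\section{Main results}

Let $A\ge0$ be the selfadjoint realization of $\A$ in $L^2(\Omega)$ with domain $D(A)=\{w\in H^2(\Omega);\ \B w=0\}$, and let $\Pi_\lambda$ be its eigenprojections. We put $X=H^{7/4}(\Omega)$. This is an algebra which contains $H^2(\Omega)$ and embeds compactly in $C(\overline\Omega)$.

We fix $s>0$ and $0<T'<T$. Given two factors $f_1,f_2$, we denote by $U$ the difference of the corresponding solutions at $x_0$. In the logarithmic estimates we assume $\|f_1-f_2\|_{H^s(0,T)}\le M$ and write
\[
\ve=\|U\|_{L^2(0,T)},\qquad L=\log(3+M/\ve).
\]
The right-hand sides are read as $0$ if $\ve=0$. The constants $C,c>0$ may depend on $s$, $T'$ and the known data, but not on $f_1$, $f_2$ or $M$.

\begin{thm}\label{t1}
Let $R(x,t)=g(x)$ with $g\in L^2(\Omega)$. If $(\Pi_\lambda g)(x_0)=0$ for every eigenvalue $\lambda$, then $u(x_0,\cdot)=0$ for every $f$. In all other cases, and in particular if $0\le g\not\equiv0$, the function $u(x_0,\cdot)$ determines $f\in L^2(0,T)$, and
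\begin{equation}\label{gen}
\begin{aligned}
\|f_1-f_2\|_{L^2(0,T)}&\le CM\,L^{-s(1-\alpha/2)},\\
\|f_1-f_2\|_{L^2(0,T')}&\le CM\,(L/\log L)^{-2s/\alpha}.
\end{aligned}
\end{equation}
\end{thm}

Next we consider profiles $g(x)r(x,t)$ with $0\not\equiv g\in L^2(\Omega)$ and $r\in L^\infty(0,T;X)$. Distances are measured along paths in $\overline\Omega$ in the metric $(a_{ij})^{-1}$. Let $S=\supp g$, let $\varphi_0$ and $\varphi_S$ be the distances to $x_0$ and to $S$, and put $\rho=\varphi_S(x_0)$. The compact set $\mathcal P=\{\varphi_0+\varphi_S=\rho\}$ is the union of the shortest paths from $x_0$ to $S$. We use two conditions.
\begin{itemize}
\item[(G1)] There is an open set $\mathcal O$ with $\mathcal P\subset\mathcal O\subset\Omega$ on which the $a_{ij}$ are $C^\infty$. It is the diffeomorphic image under $\exp_{x_0}$ of a set that is star-shaped about $0$, and $\varphi_0(\exp_{x_0}\xi)=|\xi|$ on that set.
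\item[(G2)] We have $g\ge0$, and there are $\kappa>0$ and a finite measure $\mu\ne0$ such that
\[
\lim_{\epsilon\downarrow0}\epsilon^{-\kappa}\int_{\{\varphi_0<\rho+\epsilon\}}g\psi\,dy=\int\psi\,d\mu,\qquad\psi\in C(\overline\Omega).
\]
\end{itemize}
The measure $\mu$ is carried by the points of $S$ nearest to $x_0$. We call $r$ \emph{nondegenerate} if there is $\delta>0$ such that, for a.e.\ $t$, either $r(\cdot,t)\ge\delta$ on $\supp\mu$ or $r(\cdot,t)\le-\delta$ on $\supp\mu$.

If there is only one nearest point $y_0$, then (G2) asks that the mass of $g$ within distance $\rho+\epsilon$ be asymptotic to $c\epsilon^\kappa$. Nondegeneracy then reads $|r(y_0,t)|\ge\delta$, which is \eqref{old} moved from $x_0$ to $y_0$. For example, let $\A=-\Delta$, let $\Omega$ be convex, and let $D\Subset\Omega$ be convex of class $C^2$. Then $g=\operatorname{dist}(\cdot,\ppp D)^n1_D$, $n\ge0$, satisfies (G1) and (G2) for every $x_0\in\Omega\setminus\overline D$, with $\kappa=n+(d+1)/2$.

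\begin{thm}\label{t2}
Assume (G1) and (G2), and let $R=gr$ with $r$ nondegenerate. Then $u(x_0,\cdot)$ determines $f\in L^2(0,T)$. Moreover:

{\rm(i)} If $\rho=0$ and $\gamma=\alpha(\kappa+2-d)/2$, then
\[
C^{-1}\|f_1-f_2\|_{L^2(0,T)}\le\|D_t^\gamma U\|_{L^2(0,T)}\le C\|f_1-f_2\|_{L^2(0,T)},
\]
where $D_t^\gamma$ is the inverse of the Riemann--Liouville integral of order $\gamma$.

{\rm(ii)} If $\rho>0$ and $r\in C([0,T];X)$, then
\begin{equation}\label{reg}
\begin{aligned}
\|f_1-f_2\|_{L^2(0,T)}&\le CM\,L^{-s(2/\alpha-1)},\\
\|f_1-f_2\|_{L^2(0,T')}&\le CM\,L^{-2s/\alpha}.
\end{aligned}
\end{equation}
\end{thm}

\begin{thm}\label{t3}
Assume (G1) and (G2), and let $q=gr$ and $v_0\in D(A)$. Let $v_i$ solve \eqref{eq2} with $f=f_i$, where $\|f_i\|_{L^\infty(0,T)}\le M_0$ for $i=1,2$. Suppose that $rv_2$ is nondegenerate. Then $U=0$ implies $f_1=f_2$, and assertions {\rm(i)} and {\rm(ii)} of Theorem \ref{t2} hold, with $C$ depending also on $M_0$ and $\delta$.

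If $\alpha\le1$, $g$ is bounded, $v_0>0$ in $\Omega$ and $r$ is nondegenerate, then $rv_2$ is nondegenerate for every $f_2$.
\end{thm}

The rates \eqref{reg} cannot be improved for any profile vanishing near $x_0$, and the rates \eqref{gen} cannot be improved in the class of all profiles.

\begin{thm}\label{t4}
{\rm(i)} Let $x_0\notin S$ and $R=gr$. For every large $\Lambda$ there are $f,\tilde f\in C_0^\infty(0,T)$ in the unit ball of $H^s(0,T)$, both giving $\|u(x_0,\cdot)\|_{L^2(0,T)}\le e^{-\Lambda}$, such that
\[
\|f\|_{L^2(0,T)}\ge c\Lambda^{-s(2/\alpha-1)},\qquad\|\tilde f\|_{L^2(0,T')}\ge c\Lambda^{-2s/\alpha}.
\]
If $s>1/2$, the same holds for \eqref{eq2} with $q=gr$ and $v_0\in D(A)$. In that case $u(x_0,\cdot)$ is replaced by the function $U$ for the pairs $f_*\pm f$ and $f_*\pm\tilde f$, where $f_*\in L^\infty(0,T)$ is given.

{\rm(ii)} Let $\Omega=(0,6)$, $x_0=1$, $\A=-d^2/dx^2$ and $\B u=u$. Let $\vartheta$ be a positive function decreasing to $0$. There is $g\in C_0^\infty(\Omega)$, with $0\le g\not\equiv0$ and $x_0\notin S$, for which neither estimate in \eqref{gen} holds with $C\vartheta(L)$ in place of $C$, whatever $s$ and $C$ are.
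\end{thm}

One might hope that the nonnegativity which suffices in Theorem \ref{t1} also suffices for time dependent profiles. This is false. Neither the nondegeneracy nor (G2) can be dropped from the uniqueness assertions.

\begin{thm}\label{t5}
Let $\A=-\Delta$.

{\rm(i)} For every $n\in\N$ there are $0\le R\in C^n(\overline Q)$ and $0\not\equiv f\in C^n[0,T]$ with $u(x_0,\cdot)=0$. One can arrange that $R(x_0,t)>0$ for all $t>0$. Alternatively, one can arrange that $R=gr$, where (G1) and (G2) hold, $\rho>0$, $\supp\mu=\{y_0\}$ and $r(y_0,t)>0$ for all $t>0$.

{\rm(ii)} Let $\Omega=(0,3)$ and $x_0=1$, with the Neumann condition. There are $g\in C^\infty(\overline\Omega)$ with $0\le g\not\equiv0$, $r\in L^\infty(0,T;H^2(\Omega))$ with $\frac12\le r\le\frac32$, and $f$ with $\frac12\le|f|\le\frac32$, such that $u(x_0,\cdot)=0$ for $R=gr$.

Under the Neumann condition, each of these examples also gives non-uniqueness for \eqref{eq2}, with $v_0=1$ and $q$ equal to $R$ times a positive function in $C([0,T];X)$.
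\end{thm}

For $g=1$ we have $\kappa=d$ and $\gamma=\alpha$. Assertion (i) of Theorems \ref{t2} and \ref{t3} is then the $L^2$ version of the estimates of \cite{FK}, which extended \cite[Theorem 4.4]{SY}. In this case \cite{FK} needs less smoothness of $a_{ij}$ and allows $x_0\in\ppp\Omega$, and we claim no improvement. For a space-fractional equation with a stationary profile, Li, Liu and Yu \cite{LLY} recently proved sharp H\"older stability when the degeneracy at $x_0$ has finite order.

For stationary profiles with $x_0\notin S$, uniqueness was derived from Titchmarsh's theorem in \cite{LRY}; see also \cite{HL,LY} and the survey \cite{Sur}. The uniqueness criterion in Theorem \ref{t1} can be obtained in the same way, so the new part of that theorem is \eqref{gen}. Cannon and P\'erez Esteva \cite{CE} obtained the rate $L^{-2}$ for the heat equation, with $g$ a characteristic function and data on $(0,\infty)$.

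For finite time, the best result known to us is due to Liu and Zhang \cite{LZ}, who corrected and extended \cite{STY}. They assume that $g\ge0$ and that $f_1-f_2$ is bounded in $C^1$ and changes sign at most $N$ times. They bound it on a shorter interval by a negative power of an $(N+1)$-fold iterated logarithm of $L$. Their result concerns the whole space, or bounded domains with $\alpha=1$. Theorem \ref{t1} removes these restrictions and gives a power of $L$ itself. We know of no earlier result with $x_0\notin S$ for the time dependent profiles of Theorem \ref{t2} or for the coefficient problem.

One question remains open. We do not know whether uniqueness holds in \eqref{eq2} for $v_0>0$ and every \emph{time independent} $0\le q\not\equiv0$. The coefficients produced by Theorem \ref{t5} depend on $t$.

\section{Forward problem}

We set $\theta=\alpha/2\in(0,1)$. For $\re z>0$ we write $\zeta=z^\theta$, so that $\re\zeta\ge c|\zeta|$. Functions on $(0,T)$ are extended by zero, and $\widehat F(z)=\int e^{-zt}F(t)\,dt$. For $F$ with values in a Hilbert space we put
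\[
\|F\|_{\sigma,t}^2=\int_0^te^{-2\sigma\tau}\|F(\tau)\|^2d\tau,\qquad\|F\|_\sigma=\|F\|_{\sigma,T}.
\]
Let $p$ be a scalar or operator valued function, holomorphic for $\re z>0$ and bounded for $\re z\ge1$. We define $p(\ppp_t)F$ by its Laplace transform $p\widehat F$. By the Paley--Wiener theorem this operator is causal, and
\begin{equation}\label{PW}
\|p(\ppp_t)F\|_{\sigma,t}\le\sup_{\re z\ge\sigma}\|p(z)\|\;\|F\|_{\sigma,t},\qquad\sigma\ge1,\quad0<t\le\infty.
\end{equation}

As in \cite{FK,SY}, solutions are defined by means of the Mittag-Leffler function. We put
\[
\Sol F(t)=\int_0^tE(t-\tau)F(\tau)\,d\tau,\qquad E(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A),
\]
so that $\widehat{\Sol F}=(z^\alpha+A)^{-1}\widehat F$. The solutions of \eqref{eq1} and \eqref{eq2} are given by $u=\Sol(fR)$ and $v=v_0-\Sol(Av_0+fqv)$. Define $\ell_z\in X^*$ by
\[
\ell_z(\psi)=\big[(z^\alpha+A)^{-1}(g\psi)\big](x_0).
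\]
It is holomorphic in $z$. It is bounded for $\re z\ge1$, because there $|z^\alpha+\lambda|\ge c(1+\lambda)$ for $\lambda\ge0$. For $H\in L^2(0,T;X)$, the Laplace transform of $\Sol(gH)(x_0,\cdot)$ is $\ell_z(\widehat H(z))$.

\begin{prop}\label{p1}
Let $q=gr$, $v_0\in D(A)$ and $\|f_i\|_{L^\infty(0,T)}\le M_0$. Then \eqref{eq2} with $f=f_i$ has a unique solution $v_i\in C([0,T];X)$. Its norm and its modulus of continuity are bounded in terms of $M_0$ and the known data. The difference $w=v_1-v_2$ satisfies
\begin{equation}\label{w}
w=\Sol(gH),\qquad H=(f_2-f_1)rv_2-f_1rw,
\end{equation}
and, in the norm of $X$, $\|w\|_{\sigma,t}\le C\sigma^{-\alpha/8}\|f_1-f_2\|_{\sigma,t}$ for all large $\sigma$ and all $t\le T$.
\end{prop}

\begin{prop}\label{p2}
{\rm(i)} If $x_0\notin S$, then $\|\ell_z\|_{X^*}\le Ce^{-c|z|^\theta}$ for $\re z\ge1$.

{\rm(ii)} Assume (G1) and (G2). Put $\gamma=\theta(\kappa+2-d)$ if $\rho=0$, and $\gamma=\theta(\kappa+(3-d)/2)$ if $\rho>0$. Then $\gamma>0$, and there is a continuous function $a>0$ on $\supp\mu$ such that the functional $\ell(\psi)=\int a\psi\,d\mu$ satisfies
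\[
\|z^\gamma e^{\rho z^\theta}\ell_z-\ell\|_{X^*}\to0\qquad\text{as }|z|\to\infty,\ \re z\ge1.
\]
\end{prop}

\subsection{Proof of Proposition \ref{p1}}
We have $|E_{\alpha,\alpha}(-x)|\le C/(1+x)$ for $x\ge0$ by \cite[Theorem 1.6]{P}, and $D((1+A)^{7/8})\subset X$ by interpolation. Hence $\|E(t)\|_{L^2\to X}\le Ct^{\alpha/8-1}$ on $(0,T]$. By Young's inequality, $\Sol$ has norm at most $C\sigma^{-\alpha/8}$ from $L^2(\Omega)$-valued to $X$-valued functions. This holds for $\|\cdot\|_{\sigma,t}$ and for the supremum norm with weight $e^{-\sigma t}$.

Since $\|qv\|_{L^2(\Omega)}\le C\|v\|_X$, the equation for $v_i$ is a contraction in the latter norm when $\sigma$ is large. The modulus of continuity is controlled by the continuity of translations of $E$ in $L^1$. Subtracting the two equations gives \eqref{w}. Therefore
\[
\|w\|_{\sigma,t}\le C\sigma^{-\alpha/8}\big(\|f_1-f_2\|_{\sigma,t}+\|w\|_{\sigma,t}\big),
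\]
and the last term is absorbed for large $\sigma$.\qed

\subsection{Proof of Proposition \ref{p2}}
Let $\psi\in C(\overline\Omega)$ and $w=(\zeta^2+A)^{-1}(g\psi)$. We begin with a weighted estimate of Agmon type. Put $\xi=\re\zeta-1\ge0$, test the equation with $\bar\zeta e^{2\xi\varphi_S}\bar w$, and take real parts. Write $|\nabla w|_a^2=\sum a_{ij}\ppp_iw\,\ppp_j\bar w$. Since $|\nabla\varphi_S|_a\le1$ and $\varphi_S=0$ on $S$, we obtain
\[
(\re\zeta-\xi)\int e^{2\xi\varphi_S}\big(|\zeta|^2|w|^2+|\nabla w|_a^2\big)\le|\zeta|\,\|g\psi\|_{L^2}\|w\|_{L^2}.
\]
As $\varphi_S$ is bounded, it follows that
\begin{equation}\label{ag}
\|e^{\varphi_S\re\zeta}w\|_{L^2(\Omega)}\le C\|\psi\|_\infty.
\end{equation}
We also have $\|w\|_{H^2(\Omega)}\le C\|\psi\|_\infty$. On a small ball $B$ around $x_0$, the inequality $|w(x_0)|\le C\|w\|_{L^2(B)}^{1/8}\|w\|_{H^2(B)}^{7/8}$ now gives (i).

For (ii) we use Hadamard's parametrix \cite[\S17.4]{Ho}. Let $\nu_j=j+1-d/2$ and $\Phi_j(x)=2^{-j}(2\pi)^{-d/2}x^{\nu_j}K_{\nu_j}(x)$, where $K_\nu$ is the Macdonald function. There are $e_j\in C^\infty(\mathcal O)$, with $e_0>0$, such that for every $J$ the function
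\[
P=\sum_{j=0}^Je_j\,\zeta^{d-2-2j}\Phi_j(\zeta\varphi_0)
\]
satisfies $(\zeta^2+\A)P=\delta_{x_0}+(\A e_J)\zeta^{d-2-2J}\Phi_J(\zeta\varphi_0)$ in $\mathcal O$. The $e_j$ solve transport equations along the geodesics from $x_0$, which is why they exist on all of $\mathcal O$. In our sector, $K_\nu(x)=(\pi/2x)^{1/2}e^{-x}(1+O(1/|x|))$ for large $|x|$. Hence, for $J\ge1$, the last term is $O(|\zeta|^{-J}e^{-\varphi_0\re\zeta})$, locally uniformly in $\mathcal O$.

Take $\chi\in C_0^\infty(\mathcal O)$ equal to $1$ near $\mathcal P$. We have $\varphi_0+\varphi_S\ge\rho$ everywhere, and $\varphi_0+\varphi_S\ge\rho+c$ on $\supp\nabla\chi$. So $(\zeta^2+\A)(\chi P)=\delta_{x_0}+W$ with $|W|\le C|\zeta|^{-J}e^{(\varphi_S-\rho)\re\zeta}$. Pairing with $w$ and using \eqref{ag}, we get
\begin{equation}\label{par}
w(x_0)=\int\chi Pg\psi\,dy+O\big(|\zeta|^{-J}e^{-\rho\re\zeta}\|\psi\|_\infty\big).
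\end{equation}
We fix $J>1+\gamma/\theta$. Put $V_\psi(\epsilon)=\int_{\{\varphi_0<\rho+\epsilon\}}g\psi$ and $\mu(\psi)=\int\psi\,d\mu$. By (G2), $|V_\psi(\epsilon)|\le C\|\psi\|_\infty\epsilon^\kappa$ for all $\epsilon>0$, and $\epsilon^{-\kappa}V_\psi(\epsilon)\to\mu(\psi)$ as $\epsilon\to0$.

Suppose that $\rho>0$. On $S$ we have $\chi P=\zeta^{(d-3)/2}e^{-\zeta\varphi_0}(a_0+O(1/|\zeta|))$, where $a_0$ is continuous and is positive on $\supp\mu$. By dominated convergence,
\[
\int e^{-\zeta(\varphi_0-\rho)}g\psi=\zeta\int_0^\infty e^{-\zeta\epsilon}V_\psi(\epsilon)\,d\epsilon=\Gamma(\kappa+1)\zeta^{-\kappa}\big(\mu(\psi)+o(1)\big).
\]
Also $\int|e^{-\zeta(\varphi_0-\rho)}|g\le C|\zeta|^{-\kappa}$. We apply these facts with $a_0\psi$ in place of $\psi$.

Suppose that $\rho=0$. Then $\kappa\ge d/2>d-2$, because $g\in L^2(\Omega)$. The function $-\Phi_j'$ is a positive multiple of $x^{\nu_j}K_{\nu_j-1}(x)$. It is $O(|x|^{1-d})$ at $0$ and decays exponentially in the sector. Dominated convergence and a rotation of the contour give
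\[
\int\Phi_j(\zeta\varphi_0)g\psi=-\zeta\int_0^\infty\Phi_j'(\zeta\epsilon)V_\psi(\epsilon)\,d\epsilon=\zeta^{-\kappa}\big(c_j\mu(\psi)+o(1)\big),
\]
where $c_j=-\int_0^\infty\Phi_j'(x)x^\kappa dx>0$. We apply this with $\chi e_j\psi$ in place of $\psi$. The term $j=0$ dominates in \eqref{par}.

In both cases the functionals $z^\gamma e^{\rho\zeta}\ell_z$ are uniformly bounded on $C(\overline\Omega)$ and converge pointwise to a functional $\ell$ of the stated form. The convergence is therefore uniform on the unit ball of $X$, which is relatively compact in $C(\overline\Omega)$.\qed

\section{Proof of Theorem \ref{t1}}

We consider scalar functions $p$, holomorphic for $\re z>0$ and bounded for $\re z\ge1$, which satisfy one of the following lower bounds. The second implies the first.
\begin{itemize}
\item[(P1)] For every large $\sigma_*$ there is $\sigma\in[\sigma_*,2\sigma_*]$ such that, on the line $\re z=\sigma$,
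\[
|p(z)|\ge\exp\big(-C|z|^\theta\log(2|z|/\sigma)\big).
\]
\item[(P2)] $|p(z)|\ge\exp(-C|z|^\theta)$ for $\re z\ge1$.
\end{itemize}
Our first lemma adapts the classical minimum modulus argument (see \cite[Chapter I]{Le}).

\begin{lem}\label{min}
If $m(z)=\ell_z(1)$ is not identically zero, then it satisfies (P1).
\end{lem}

\begin{proof}
For $\re\zeta\ge1$ and $\lambda\ge0$ we have $|\zeta^2+\lambda|=|\zeta+i\sqrt\lambda||\zeta-i\sqrt\lambda|\ge|\zeta|$. Hence $(1+\lambda)/|\zeta^2+\lambda|\le3|\zeta|$. It follows that $m(z)=C\zeta\Psi(\zeta)$, where $\Psi$ is holomorphic with $|\Psi|\le1$ on the whole half-plane $\re\zeta>1$. Let $\zeta_l$ be its zeros there, and put $\xi=\zeta-1$, $\xi_l=\zeta_l-1$. The Blaschke factorization gives
\[
-\log|\Psi|=H+\sum_lG_l,\qquad G_l=\log\Big|\frac{\xi+\bar\xi_l}{\xi-\xi_l}\Big|,\qquad\sum_l\frac{\re\xi_l}{1+|\xi_l|^2}<\infty,
\]
with $H\ge0$ harmonic.

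Let $\zeta=z^\theta$ with $\re z>0$ and $|z|$ large. Harnack's inequality gives $H\le C|\zeta|$. Fix a small $\eta>0$, and call $\zeta_l$ \emph{near} if $|\zeta-\zeta_l|<\eta|\zeta|$. The other zeros satisfy
\[
G_l\le\frac{2\re\xi\re\xi_l}{|\xi-\xi_l|^2}\le C|\zeta|\frac{\re\xi_l}{1+|\xi_l|^2},
\]
so they contribute at most $C|\zeta|$. For a near zero, $\re\xi_l$ and $|\xi_l|$ are comparable to $|\zeta|$. With $z_l=\zeta_l^{1/\theta}$, it satisfies
\[
G_l\le\log\frac{C|z|}{|z-z_l|}\le\log\frac{C|z|}{|\re z-\re z_l|}.
\]

For $j\ge0$, let $Z_j$ consist of the zeros that are near for some $z$ with $2^j\sigma_*\le|z|\le2^{j+1}\sigma_*$. By the Blaschke condition, their number $n_j$ is at most $C(2^j\sigma_*)^\theta$. By Cartan's lemma \cite[Chapter I, \S7]{Le}, the inequality
\[
\prod_{Z_j}|\sigma-\re z_l|\ge(2^{-j-4}\sigma_*/e)^{n_j}
\]
holds for all real $\sigma$ outside a set of measure at most $2^{-j-2}\sigma_*$. Some $\sigma\in[\sigma_*,2\sigma_*]$ avoids all these sets.

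Let $\re z=\sigma$, with $|z|$ in the $j$th range. For large $C$, each number $\log(C|z|/|\sigma-\re z_l|)$ with $\zeta_l\in Z_j$ is nonnegative. So the near zeros contribute at most $n_j\log(C4^j)\le C|z|^\theta\log(2|z|/\sigma)$.
\end{proof}

Let $J_h=(1+h\ppp_t)^{-1}$. By \eqref{PW} it is a contraction for every norm $\|\cdot\|_{\sigma,t}$.

\begin{lem}\label{rec}
Let $k\in C[0,T]$ satisfy $|k|\ge\delta_1>0$. There is $C_0=C_0(s,\delta_1)$ such that, for each $\sigma\ge1$ and all $h\le h_0$,
\[
\|f\|_\sigma\le C_0\|J_h(kf)\|_\sigma+Ch^s\|f\|_{H^s(0,T)},\qquad f\in H^s(0,T).
\]
Here $h_0$ depends on $s$, $\sigma$, $\delta_1$, $T$ and the modulus of continuity of $k$.
\end{lem}

\begin{proof}
On the unit interval, compactness of the embedding $H^s\subset L^2$ gives $\|f\|_{L^2}\le C(\|f\|_{H^{-1}}+|f|_{H^s})$, where $|\cdot|_{H^s}$ is the top order seminorm. Divide $(0,T)$ into equal intervals $I$ with $h\le|I|\le2h$. By scaling,
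\[
\|f\|_{L^2(I)}\le C\sup_\psi\Big|\int_If\psi\Big|+Ch^s|f|_{H^s(I)},
\]
where $\psi\in H_0^1(I)$ and $|I|\,\|\psi'\|_{L^2}\le1$. With $G=J_h(kf)$ we have $\int_Ikf\psi=\int_IG(\psi-h\psi')$. Hence
\[
\delta_1\Big|\int_If\psi\Big|\le2\|G\|_{L^2(I)}+(\operatorname{osc}_Ik)\|f\|_{L^2(I)}.
\]
For small $h$ the last term is absorbed, and $e^{-\sigma t}$ varies by a factor at most $2$ on $I$. We square, multiply by the weight, and sum over $I$.
\end{proof}

We fix $\beta\in(\sqrt\theta,1)$. A function $\chi\in C_0^\infty(\R)$ is called \emph{Gevrey} if $\|\chi^{(n)}\|_\infty\le C^{n+1}n!^{1/\beta}$ for all $n$. Such functions form an algebra containing cutoff functions. Integration by parts gives
\begin{equation}\label{gev}
|\widehat\chi(z)|\le Ce^{-c|z|^\beta}\max_{t\in\supp\chi}e^{-t\re z},\qquad z\in\mathbb C.
\end{equation}

\begin{prop}\label{dec}
If $p$ satisfies (P1), then $p(\ppp_t)$ is injective on $L^2(0,T)$. Let moreover $k$ and $C_0$ be as in Lemma \ref{rec}, let $\|f\|_{H^s(0,T)}\le M$, and let $F\in L^2(0,T)$ satisfy
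\begin{equation}\label{close}
\|F-kf\|_{\sigma_0,t}\le\frac1{4C_0}\|f\|_{\sigma_0,t},\qquad0<t\le T,
\end{equation}
for some $\sigma_0\ge1$. Put $U=p(\ppp_t)F$. Then \eqref{gen} holds with $f$ in place of $f_1-f_2$. Under (P2), so does \eqref{reg}. The constants depend on $f$, $F$ and $k$ only through $\sigma_0$, $\delta_1$, $\|k\|_\infty$ and the modulus of continuity of $k$.
\end{prop}

\begin{proof}
We may assume that $L$ is large, so that $\ve\le2Me^{-L}$. Splitting the integral at $t=T$ and using \eqref{PW} with $\sigma=1$, we have
\begin{equation}\label{tail}
\|U\|_{\sigma,\infty}\le\ve+Ce^{-\sigma T}\|F\|_{L^2(0,T)},\qquad\sigma\ge1.
\end{equation}

\emph{Step 1: reduction to low frequencies.} Let $\chi\ge0$ be smooth and nonincreasing on $[0,T]$. Then $\chi^2$ is a positive superposition of the functions $1_{(0,t)}$. So \eqref{close} gives $\|\chi(F-kf)\|_{\sigma_0}\le\|\chi f\|_{\sigma_0}/(4C_0)$. In particular $\|\chi F\|_{\sigma_0}\le C_1\|\chi f\|_{\sigma_0}$. Put $\eta=1/(4C_0C_1)$. Applying Lemma \ref{rec} to $\chi f$ and absorbing two terms, we find that, for $h\le h_0$,
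\begin{equation}\label{red}
\|J_h(\chi F)\|_{\sigma_0}\le\eta\|\chi F\|_{\sigma_0}+B\quad\Longrightarrow\quad\|\chi f\|_{L^2(0,T)}\le C(B+h^sM).
\end{equation}

\emph{Step 2: the whole interval.} For $K,\omega\ge1$ put
\[
\phi_\omega(z)=\exp\big(-K\omega^{\theta-\beta}[(z+\omega)^\beta-\omega^\beta]\big).
\]
For $\re x>0$ we have $\re(x^\beta)\ge(\re x)^\beta$ and $\re(x^\beta)\ge c|x|^\beta$. Hence, for $\re z\ge0$,
\[
|\phi_\omega|\le1,\qquad|1-\phi_\omega|\le K\omega^{\theta-1}|z|,\qquad|\phi_\omega|\le e^{K\omega^\theta-cK|z|^\theta}.
\]
Take $h=K\omega^{\theta-1}/\eta$. Then $|1-\phi_\omega|/|1+hz|\le\eta$. So \eqref{red} with $\chi=1$ gives, for large $\omega$,
\begin{equation}\label{glob}
\|f\|_{L^2(0,T)}\le C\|\phi_\omega(\ppp_t)F\|_{L^2(0,T)}+C\omega^{-s(1-\theta)}M.
\end{equation}

Under (P2), fix $K$ so large that $|\phi_\omega/p|\le e^{K\omega^\theta}$ for $\re z\ge1$. By \eqref{PW}, the first term on the right of \eqref{glob} is at most $Ce^{K\omega^\theta}\ve$. The choice $K\omega^\theta=L/2$ gives the first line of \eqref{reg}.

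Under (P1), take $\omega=\sigma$, with $\sigma$ as in (P1). On the line $\re z=\sigma$,
\[
\re(z+\sigma)^\beta-\sigma^\beta\ge(1-2^{-\beta})\re(z+\sigma)^\beta\ge c|z|^\beta.
\]
With $x=|z|/\sigma\ge1$ and a large fixed $K$, it follows that
\[
|\phi_\sigma/p|\le\exp\big(\sigma^\theta(Cx^\theta\log2x-cKx^\beta)\big)\le e^{-\sigma^\theta}.
\]
Plancherel's theorem on this line and \eqref{tail} yield
\begin{equation}\label{line}
\|\phi_\sigma(\ppp_t)F\|_{L^2(0,T)}\le e^{\sigma T}\ve+Ce^{-\sigma^\theta}\|F\|_{L^2(0,T)}.
\end{equation}
Since $\|F\|_{L^2(0,T)}\le CM$, the choice $\sigma_*=L/(4T)$ gives the first line of \eqref{gen}. Estimate \eqref{line} holds for every $F\in L^2(0,T)$, and $\phi_\sigma(\ppp_t)F\to F$ as $\sigma\to\infty$. This proves injectivity.

\emph{Step 3: the interval $(0,T')$.} Fix $T''\in(T',T)$. Let $\chi$ be a nonnegative Gevrey function supported in $(-1,T'')$, equal to $1$ on $[0,T']$ and nonincreasing on $[0,\infty)$. For large $N$, put $\Lambda=C_2N^\theta\log N$ under (P1), and $\Lambda=C_2N^\theta$ under (P2). Let $\sigma$ be given by (P1) with $\sigma_*=2\Lambda/(T-T'')$. Then $\sigma=o(N^\beta)$. If $C_2$ is large, we have $|p(\sigma+i\tau)|\ge e^{-\Lambda}$ for $|\tau|\le2N$.

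Let $\re z_0=\sigma_0$ and $|\im z_0|\le N$. By Parseval's formula,
\[
\widehat{\chi F}(z_0)=\frac1{2\pi}\int_\R\widehat F(\sigma+i\tau)\,\widehat\chi(z_0-\sigma-i\tau)\,d\tau.
\]
For $|\tau|\le2N$ we use $\widehat F=\widehat U/p$ and \eqref{tail}. For $|\tau|>2N$ we use the decay in \eqref{gev}. The Cauchy--Schwarz inequality gives
\[
|\widehat{\chi F}(z_0)|\le Ce^{\sigma T''}\big(e^\Lambda\ve+e^{\Lambda-\sigma T}M+e^{-cN^\beta}M\big)\le e^{C_3\Lambda}\ve+Ce^{-\Lambda}M.
\]
Take $h=1/(\eta N)$, so that $|1+hz|^{-1}\le\eta$ for $|\im z|>N$. By Plancherel's theorem, \eqref{red} applies with $B=C\sqrt N(e^{C_3\Lambda}\ve+e^{-\Lambda}M)$. Choose $N$ so that $C_3\Lambda=L/2$. Then $\|f\|_{L^2(0,T')}\le CN^{-s}M$. Finally, $N$ is comparable to $(L/\log L)^{1/\theta}$ under (P1), and to $L^{1/\theta}$ under (P2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
We have $u(x_0,\cdot)=m(\ppp_t)f$, where
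\[
m(z)=\sum_\lambda\frac{(\Pi_\lambda g)(x_0)}{z^\alpha+\lambda}.
\]
This is a meromorphic function of $z^\alpha$. It vanishes identically exactly when all its residues vanish. If $0\le g\not\equiv0$, the first residue is positive, because the first eigenvalue is simple with an eigenfunction that is positive in $\Omega$. When $m\not\equiv0$, we apply Lemma \ref{min} and Proposition \ref{dec} with $p=m$, $k=1$ and $F=f=f_1-f_2$.
\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}

Let $\gamma$ and $\ell$ be as in Proposition \ref{p2}. The function $p(z)=z^{-\gamma}e^{-\rho z^\theta}$ satisfies (P2). In both theorems, $U=\Sol(gH)(x_0,\cdot)$ for some $H\in L^2(0,T;X)$. Define $F$ on $(0,T)$ by applying the multiplier $\ell_z/p(z)$ to $H$. Then $U=p(\ppp_t)F$ on $(0,T)$. By Proposition \ref{p2} and \eqref{PW},
\[
\|F-\ell(H)\|_{\sigma,t}\le o(1)\|H\|_{\sigma,t}\qquad\text{as }\sigma\to\infty.
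\]

For Theorem \ref{t2}, put $f=f_1-f_2$ and $k(t)=\ell(r(\cdot,t))$. Then $H=fr$ and $\ell(H)=kf$. For Theorem \ref{t3}, put $f=f_2-f_1$ and $k(t)=\ell((rv_2)(\cdot,t))$. By Proposition \ref{p1},
\[
\|H-frv_2\|_{\sigma,t}\le C\sigma^{-\alpha/8}\|f\|_{\sigma,t}.
\]
In both cases $k$ is bounded, nondegeneracy gives $|k|\ge\delta\ell(1)>0$, and
\begin{equation}\label{fac}
\|F-kf\|_{\sigma,t}\le o(1)\|f\|_{\sigma,t}\qquad\text{as }\sigma\to\infty,
\end{equation}
uniformly in $t\le T$ and in the admissible $f_1,f_2$.

Fixing a large $\sigma$, we see that $\|F\|_{L^2(0,T)}$ and $\|f\|_{L^2(0,T)}$ are comparable. Since $p(\ppp_t)$ is injective, this proves uniqueness. If $\rho=0$, then $p(\ppp_t)$ is the Riemann--Liouville integral of order $\gamma$. So $F=D_t^\gamma U$, which proves (i).

If $r\in C([0,T];X)$, then $k$ is continuous, with a modulus controlled by Proposition \ref{p1}. The constant $C_0$ does not depend on $\sigma$, so \eqref{fac} implies \eqref{close} for a large $\sigma_0$. Proposition \ref{dec} now gives (ii).

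It remains to check the last assertion of Theorem \ref{t3}. Take $K\ge\|f_2q\|_{L^\infty(Q)}$, and let $\Sol_K$ be the operator $\Sol$ associated with $A+K$. Then
\[
v_2=v_K+\Sol_K\big((K-f_2q)v_2\big),\qquad v_K=E_{\alpha,1}(-t^\alpha(A+K))v_0.
\]
For $\alpha\le1$, the functions $E_{\alpha,1}(-x)$ and $E_{\alpha,\alpha}(-x)=-\alpha\frac d{dx}E_{\alpha,1}(-x)$ are completely monotone \cite{Po}. The operators above are therefore positive superpositions of $e^{-\tau(A+K)}$, $\tau>0$. Iteration gives $v_2\ge v_K$, and $v_K$ is continuous and positive on $\Omega\times[0,T]$. Since $\supp\mu$ is a compact subset of $\Omega$, the assertion follows.\qed

\section{Proof of Theorem \ref{t4}}

\begin{proof}[\bf Proof of (i)]
Let $\|f\|_{H^s(0,T)}\le1$. Let $U_f$ denote $u(x_0,\cdot)$ in the linear problem, and the function $U$ for the pair $f_*\pm f$ in the nonlinear one. In the latter case $\|f\|_\infty\le C$, because $s>1/2$. The map $f\mapsto U_f$ is odd and continuous. By Propositions \ref{p1} and \ref{p2}(i), there is $c_0>0$ such that
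\[
U_f=p_0(\ppp_t)F,\qquad p_0(z)=e^{-c_0z^\theta},\qquad\|F\|_{1,t}\le C\|f\|_{1,t}\quad(t\le T).
\]

Fix $0\not\equiv\chi\in C_0^\infty(0,1)$, and let $f$ be $\chi((T-t)/h)$ normalized in $H^s(0,T)$. Then $\|f\|_{L^2(0,T)}\ge ch^s$, and $F=0$ on $(0,T-h)$. By \eqref{PW}, $\|U_f\|_{L^2(0,T)}\le Ce^{\sigma h-c_0\sigma^\theta}$ for $\sigma\ge1$. Choosing $\sigma h=c_0\sigma^\theta/2$, we get the bound $C\exp(-ch^{-\theta/(1-\theta)})$. It suffices to take $h=c\Lambda^{1-1/\theta}$.

For $\tilde f$ we use an approximation argument in the spirit of \cite{Ma,KRS}. We have
\[
e^{-t}U_f(t)=\frac1{2\pi}\int_\R e^{i\tau t}(p_0\widehat F)(1+i\tau)\,d\tau.
\]
The part $|\tau|>N/(e^2T)$ is $O(e^{-cN^\theta})$. On the rest, $e^{i\tau t}$ differs from its Taylor polynomial of degree $N-1$ by at most $e^{-N}$. So $U_f$ lies within $Ce^{-cN^\theta}$ of the $N$-dimensional space $\mathcal V=\operatorname{span}\{t^ne^t;\ n<N\}$ in $L^2(0,T)$.

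Take $N+1$ disjointly supported translates of $\chi((N+1)t/T')$ in $(0,T')$. On their span, $\|f\|_{H^s}\le C_4N^s\|f\|_{L^2}$. By the Borsuk--Ulam theorem, the sphere $\|f\|_{L^2}=N^{-s}/C_4$ of this span contains a point $\tilde f$ with $U_{\tilde f}\perp\mathcal V$. Then $\|U_{\tilde f}\|_{L^2(0,T)}\le Ce^{-cN^\theta}$, and we take $N$ comparable to $\Lambda^{1/\theta}$.
\end{proof}

\begin{proof}[\bf Proof of (ii)]
We construct $g$ so that $m$ has zeros of high multiplicity. Let $\eta_j=c_12^{-j}$ with $c_1$ small. Choose $\omega_j$ so large that
\[
\eta_j\omega_j^{\theta/2}\ge j,\qquad\vartheta(\omega_j^{\theta/2})\le\eta_j^j.
\]
Put $z_j=i\omega_j$ for even $j$, and $z_j=(1+i)\omega_j$ for odd $j$. Define
\[
n_j=\lfloor\eta_j\omega_j^\theta\rfloor,\qquad a_j=\pi/\im z_j^\theta,\qquad b_j=\cosh(a_j\re z_j^\theta).
\]
Then $\sum n_ja_j\le1$ if $c_1$ is small. The probability measure
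\[
\pi_j=\frac{b_j\delta_0+\frac12\delta_{a_j}+\frac12\delta_{-a_j}}{b_j+1}
\]
has Laplace transform $P_j(\zeta)=(b_j+\cosh a_j\zeta)/(b_j+1)$, which vanishes at $z_j^\theta$ and at its conjugate. Take $g_0\in C_0^\infty(3,4)$ with $0\le g_0\not\equiv0$, and set
\[
g=g_0*\pi_1^{*n_1}*\pi_2^{*n_2}*\cdots.
\]
This function is smooth, nonnegative and supported in $[2,5]$.

On $(1,6)$, the Green function of $\zeta^2+A$ with pole $x_0$ is a combination of $e^{\pm\zeta y}$. Hence $m(z)=P_j(z^\theta)^{n_j}m_j(z)$, where $m_j$ corresponds to the convolution with the $j$th factor omitted. Since $A$ is strictly positive, $m$ and all the $m_j$ are uniformly bounded on $\re z\ge0$. In particular $m(\ppp_t)$ is a bounded causal Fourier multiplier on $L^2(\R)$. Below $j$ is large, and we write $\omega=\omega_j$, $n=n_j$.

\emph{Even $j$.} Let $f=\chi(t)\cos\omega t$, where $\chi\not\equiv0$ is a fixed Gevrey function supported in $(0,T')$. Then $\|f\|_{L^2(0,T')}\ge c$, and we may take $M=C\omega^s$. For $||\tau|-\omega|\le\omega^\beta$ we have $|P_j((i\tau)^\theta)|\le C\omega^{\beta-1}$. Outside this set, $\widehat f(i\tau)$ has $L^2$ norm at most $C\exp(-c\omega^{\beta^2})$, by \eqref{gev}. Since $\beta^2>\theta$, we obtain $\ve\le Ce^{-cn\log\omega}$. Thus $L\ge\omega^{\theta/2}$ and $L/\log L\ge c\eta_j\omega^\theta$. The second estimate in \eqref{gen} with the factor $\vartheta(L)$ would give $c\le C\eta_j^{j-s/\theta}$, which fails for large $j$.

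\emph{Odd $j$.} Put $h=2n/\omega$ and $\psi(t)=\chi((t-T)/h)$, with a fixed $0\not\equiv\chi\in C_0^\infty(0,1)$. Define a real function $f\in L^2(\R)$ by $\widehat f=B\widehat\psi$ on $i\R$, where
\[
B(z)=\Big(\frac{z^2+2\omega z+2\omega^2}{z^2-2\omega z+2\omega^2}\Big)^n.
\]
We have $|B|=1$ on $i\R$, so we may take $M=Ch^{-s}\|\psi\|_{L^2}$. For each real $y$, $B(iy/h)\to e^{iy}$ as $n\to\infty$. Hence $\|f-\psi(\cdot+h)\|_{L^2}=o(\|\psi\|_{L^2})$, and so $\|f\|_{L^2(0,T)}\ge\frac12\|\psi\|_{L^2}$.

The poles $z_j,\bar z_j$ of $B$ are cancelled by zeros of $m$. So $mB$ is bounded and holomorphic for $\re z>0$, and $m(\ppp_t)f=0$ for $t<T$. On $(0,T)$, the observation produced by $f|_{(0,T)}$ therefore equals $-m(\ppp_t)(f1_{\{t<0\}})$. Since $|B|\le C^n$ on $0\le\re z\le\omega/2$, we get
\[
\ve\le C\|f\|_{L^2(-\infty,0)}\le C\|e^{-\omega t/2}f\|_{L^2(\R)}\le C^{n+1}e^{-\omega T/2}\|\psi\|_{L^2}.
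\]
As $n\le\omega^\theta$, it follows that $L\ge c\omega$. Also $h\ge\eta_j\omega^{\theta-1}$. The first estimate in \eqref{gen} with the factor $\vartheta(L)$ would give $\frac12\le C\eta_j^{j-s}$, which again fails for large $j$.
\end{proof}

\section{Proof of Theorem \ref{t5}}

\begin{proof}[\bf Proof of (i)]
Choose $j\in\N$ with $j\alpha>\max\{2,n\}$, and put $K=2j+n+2$. For a small $\varrho>0$, let $\phi$ be one of the functions
\[
|x-x_0|^{2j}(\varrho^2-|x-x_0|^2)_+^K,\qquad(\varrho^2-|x-y|^2)_+^K\quad\text{with }|y-x_0|=2\varrho.
\]
In both cases $\phi\in D(A^j)$ and $\Delta^i\phi(x_0)=0$ for $i<j$. Moreover $\Delta^j\phi\ge0$ near the zero set of $\phi$, so $\Delta^j\phi\ge-C\phi$. Thus, for small $\epsilon>0$,
\[
R=\phi+\epsilon t^{j\alpha}\Delta^j\phi
\]
is nonnegative and belongs to $C^n(\overline Q)$. In the first case $R(x_0,t)=ct^{j\alpha}$. In the second case $R=gr$, where $g=(\varrho^2-|x-y|^2)_+^{K-2j}$ satisfies (G1) and (G2), $r$ is a polynomial in $x$, and $r(y_0,t)=ct^{j\alpha}$.

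Iterating the identity $(\lambda+A)^{-1}\Delta\phi=\lambda(\lambda+A)^{-1}\phi-\phi$, we find
\[
[(z^\alpha+A)^{-1}\Delta^j\phi](x_0)=z^{j\alpha}[(z^\alpha+A)^{-1}\phi](x_0).
\]
For $f=t^\nu$ on $(0,\infty)$, the Laplace transform of $u(x_0,\cdot)$ is therefore
\[
[(z^\alpha+A)^{-1}\phi](x_0)\,z^{-\nu-1}\big(\Gamma(\nu+1)+\epsilon\Gamma(\nu+j\alpha+1)\big).
\]
Fix $\omega_0$ with $\pi/(j\alpha)<\omega_0<\pi/2$. By Stirling's formula,
\[
\Gamma(\nu+j\alpha+1)/\Gamma(\nu+1)=\nu^{j\alpha}(1+o(1)),\qquad|\nu|\to\infty,\quad0\le\arg\nu\le\omega_0.
\]
On every large circular arc in this sector, the argument of the quotient passes through $\pi$. Hence there are arbitrarily small $\epsilon>0$, and $\nu$ with $\re\nu>n$, for which the quotient equals $-1/\epsilon$. Since $R$ is real, $f=\re t^\nu$ has the required properties.
\end{proof}

\begin{proof}[\bf Proof of (ii)]
Let $g=0$ on $[0,2]$ and $g(2+x)=x^{-3/2}e^{-1/(4x)}$ for $0<x\le1$. Call $H\in L^2(0,T;X)$ \emph{invisible} if $\Sol(gH)(x_0,\cdot)=0$ on $(0,T)$. The invisible functions form a closed subspace that is stable under taking real parts.

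\emph{Step 1.} Let $Z$ be a real Gevrey function supported in $(0,T)$. We claim that there are real invisible functions $f_\omega(t)+E_\omega(x,t)$ such that, as $\omega\to\infty$,
\begin{equation}\label{block}
\|f_\omega-Z\cos\omega t\|_{L^\infty(0,T)}+\|E_\omega\|_{L^\infty(0,T;H^2(\Omega))}\to0.
\end{equation}

For $\xi\in\R$ put $\psi_\xi(y)=e^{i\xi(y-2)}$. For $y>1$, the Green function is a multiple of $\cosh\zeta(3-y)$. Moreover $\int_0^\infty e^{-\zeta x}x^{-3/2}e^{-1/(4x)}dx=2\sqrt\pi e^{-\sqrt\zeta}$. Hence, uniformly in $\xi$,
\[
p_\xi(z):=\frac{\ell_z(\psi_\xi)}{\ell_z(1)}=\frac{e^{-\sqrt{\zeta-i\xi}}+O(e^{-\re\zeta})}{e^{-\sqrt\zeta}+O(e^{-\re\zeta})}.
\]
For a large fixed $\sigma_0$, this function is holomorphic on $\re z\ge\sigma_0$ and is bounded there by $C\exp(|z|^{\theta/2})$. Put
\[
\zeta_\omega=(\sigma_0+i\omega)^\theta,\qquad\xi=\im\zeta_\omega,\qquad\Lambda_\omega=\exp\big(\sqrt{\zeta_\omega}-\sqrt{\re\zeta_\omega}\big).
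\]
Then $|\Lambda_\omega|\ge\exp(c\omega^{\theta/2})$. Let $z=\sigma_0+i(\omega+\tau)$. For $|\tau|\le\sqrt\omega$, both square roots in the formula for $p_\xi$ differ from their values at $\tau=0$ by $O(\omega^{(\theta-1)/2})$. So $p_\xi(z)/\Lambda_\omega\to1$ uniformly there. For $|\tau|>\sqrt\omega$, this quotient is at most $C\exp(C|\tau|^\theta)$ in modulus.

Let $F=\Lambda_\omega^{-1}Ze^{i\omega t}$, and define $\tilde f$ by its Laplace transform $p_\xi\widehat F$ on $\re z\ge\sigma_0$. By \eqref{gev}, $\tilde f$ is continuous and vanishes for $t\le0$. By Laplace inversion and dominated convergence, $\tilde f-Ze^{i\omega t}\to0$ uniformly on $[0,T]$. The function $\tilde f-\psi_\xi F$ is invisible by construction, and $\|\psi_\xi F\|_{H^2(\Omega)}\le C\omega^{2\theta}/|\Lambda_\omega|\to0$. Taking real parts proves the claim.

\emph{Step 2.} We add up such functions so that the temporal part stays away from zero. The device is familiar from Aleksandrov's construction of inner functions \cite{Al}. Let $0\le\chi_j\le1$ be Gevrey functions supported in $(0,T)$ and tending pointwise to $1$ there. Starting from $Y_0=0$, put
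\[
Z_j=\tfrac12\chi_j(1-Y_{j-1}^2),\qquad D_j=Z_j\cos\omega_jt,\qquad Y_j=Y_{j-1}+D_j.
\]
By induction $|Y_j|\le1$. Let $f^j+E^j$ be given by Step 1 for $Z_j$ and $\omega_j$. We choose $\omega_j$ so large that, in $L^2(0,T)$,
\[
\|D_j\|\ge\tfrac12\|Z_j\|,\qquad|(D_i,D_j)|\le4^{-j}\quad(i<j).
\]
By \eqref{block} we may also require that $|f^j-D_j|$, $|E^j|$ and $\|E^j(\cdot,t)\|_{H^2(\Omega)}$ be at most $2^{-j-2}$.

Since $\|Y_j\|^2\le T$, we have $\sum\|D_j\|^2<\infty$, and $Y_j$ converges in $L^2(0,T)$ to some $Y$. As $Z_j\to0$ in $L^2(0,T)$, we have $|Y|=1$ a.e. Thus $f=\sum f^j$ converges in $L^2(0,T)$ and satisfies $\frac12\le|f|\le\frac32$. Put $r=1+f^{-1}\sum E^j$. Then $r\in L^\infty(0,T;H^2(\Omega))$, $|r-1|\le\frac12$, and $fr=\sum(f^j+E^j)$ is invisible.
\end{proof}

Finally, take any of these examples under the Neumann condition, and let $u=\Sol(fR)\in C([0,T];X)$. For small $\eta>0$, the function $v_1=1+\eta u$ is positive and $1/v_1\in C([0,T];X)$. It solves \eqref{eq2} with $v_0=1$, $q=R/v_1$ and the factor $f_1=-\eta f$. The factor $f_2=0$ gives $v_2=1$. Since $u(x_0,\cdot)=0$, the two observations coincide. This completes the proof of Theorem \ref{t5}.\qed

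\end{document}
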